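\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Potf}{\mathcal{P}_{\mathrm f}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\beq}{\mathord{\sim}}

\title[Optimal Black-Box Coalgebraic Partition Refinement]
{Optimal Black-Box Bounds for\\ Coalgebraic Partition Refinement}
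\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present a partition refinement algorithm that computes behavioural
equivalence on finite coalgebras for an arbitrary set functor. On a system
with $n$ states, $m$ edges and $k$ equivalence classes, it evaluates the
functor $\CO(m+n)$ times and takes $\CO((m+n)\log k)$ further steps. Earlier
algorithms of this generality use $\CO(m\log n)$ evaluations. For automata
weighted in an arbitrary commutative monoid, the total run-time is
$\CO((m+n)\log k)$, where the known bounds have a second logarithmic factor.
The method extends to composite system types, including weighted tree
automata. We prove that both the number of functor evaluations and the number
of monoid operations are optimal, the former even for randomized algorithms.
In particular, no algorithm that treats the functor as a black box runs in time
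$\CO(m\log n)$ for all functors that can be evaluated in linear time.
\end{abstract}

\maketitle

\section{Introduction}

Merging bisimilar states is a standard way of shrinking a system before it is
analysed. The fastest known algorithms for this task refine a partition of the
states, and they owe their speed to Hopcroft's rule of processing only the
smaller part of a block that has been split. For $n$ states and $m$ edges, this
gives a run-time of $\CO((m+n)\log n)$ for deterministic automata~\cite{Hop71},
transition systems~\cite{PT87,Val09} and Markov chains~\cite{DHS03,VF10}.

Wi{\ss}mann, Dorsch, Milius and Schr\"oder~\cite{WDMS20} obtained this bound
generically, for systems modelled as coalgebras $X\to HX$. Their main theorem
has two hypotheses: the type functor $H$ is \emph{zippable}, and it has a
\emph{refinement interface} that runs in linear time. They treat composite
functors by adding intermediate states, which turns $\log n$ into $\log(m+n)$.

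Later work has relaxed both hypotheses, each time at the price of an additional
factor. For weights in a non-cancellative monoid, such as the additive monoid
of a tropical semiring, the known interface is slower by a logarithmic factor
and leads to a run-time of $\CO(m\log^2m)$~\cite{DMSW19,WDMS21}. Nguyen and
Tran~\cite{NT20} obtain $\CO((m\log l+n)\log n)$ for fuzzy graphs with $l$
distinct degrees. Lombardy and Sakarovitch~\cite{LS22} minimize weighted
automata in time $\CO(mn)$ in general, and in time $\CO(m\log n)$ under an
additional simplifiability condition. Jacobs and Wi{\ss}mann~\cite{JW23}
dispense with zippability and interfaces altogether. Their algorithm only needs
to evaluate the functor on a state and a partition, that is, to compute a
\emph{signature}, and it does so $\CO(m\log n)$ times. Sanada et
al.~\cite{SKKMH24} give a fibrational treatment with comparable bounds.

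We determine which of these additional factors are necessary. Let $k\le n$ be
the number of behavioural equivalence classes, and let $\Delta$ be the maximal
out-degree.
\begin{enumerate}
\item For \emph{every} set functor, $n+9m$ signatures and $\CO((m+n)\log k)$
  further steps suffice (Theorem~\ref{thm:sig}). Every algorithm, randomized or
  not, needs $\Omega(m)$ signatures (Theorem~\ref{thm:lowsig}).
\item For \emph{every} commutative monoid, weighted automata can be minimized in
  time $\CO((m+n)\log k)$, with $\CO(m\log\Delta+n\log k)$ operations on weights
  (Theorem~\ref{thm:monoid}). A deterministic algorithm can avoid neither term
  of this count (Theorem~\ref{thm:lowmonoid} and Remark~\ref{rem:distinct}).
\item The main theorem of~\cite{WDMS20} holds with $\log k$ in place of $\log n$
  (Proposition~\ref{prop:interface}). For many composite functors, the
  intermediate states do not enter the logarithm (Theorem~\ref{thm:modular}).
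\end{enumerate}
The following table compares run-times for $m\ge n$.

\begin{center}
\small
\begin{tabular}{lll}
\toprule
System type & Previous bound & This paper\\
\midrule
any functor, signatures in time $\tau$ & $\CO(\tau m\log n)$ \cite{JW23}
  & $\CO(\tau m+m\log k)$\\
weighted automata, any monoid & $\CO(m\log^2m)$ \cite{WDMS21} & $\CO(m\log k)$\\
weighted tree automata, fixed rank & $\CO(m\log^2m)$ \cite{WDMS21}
  & $\CO(m\log k)$\\
fuzzy graphs, $l$ degrees & $\CO(m\log l\log n)$ \cite{NT20} & $\CO(m\log k)$\\
Segala systems, $N$ distributions & $\CO(m\log(n+N))$ \cite{WDMS20,GVV18}
  & $\CO(m\log k+N\log N)$\\
\bottomrule
\end{tabular}
\end{center}

One might hope for the bound $\CO((m+n)\log n)$ for all functors whose
signatures can be computed in linear time. Theorem~\ref{thm:lowsig} refutes this
for algorithms that access the functor through signatures: they need time
$\Omega(m\Delta)$, which is $\Omega(m^{3/2})$ on dense systems. Our lower bounds
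differ in kind from those of~\cite{BBG17,GMV21}. The latter concern concrete
system types but apply only to algorithms that work by refining partitions. Ours
apply to algorithms of any design, but treat the functor or the monoid as a
black box.

\subsection*{Overview of the paper}
Section~\ref{sec:prelim} fixes notation and provides two counting lemmas.
Section~\ref{sec:loop} describes the refinement loop, which is that
of~\cite{PT87,WDMS20}. It groups the edges from a state into one block into a
\emph{bundle}. An edge may be visited $\log k$ times, but bundles fall apart at
most $m$ times in the whole run. We confine the functor-specific work, as far as
possible, to these events.

For arbitrary functors (Section~\ref{sec:sig}), the difficulty is that a block
may have to be split although no bundle has fallen apart. A potential argument
shows that this needs to be tested only $\CO(m)$ times. For monoids
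(Section~\ref{sec:monoid}), we store each bundle in a tree whose size is that of
the bundle. The two logarithmic factors of the earlier bounds then merge into
one telescoping sum. Section~\ref{sec:modular} deals with composite functors.
Section~\ref{sec:lower} derives both lower bounds from one family of monotone
fixpoint problems.

\section{Preliminaries}\label{sec:prelim}

We work on a RAM with words of $\CO(\log(m+n))$ bits. Logarithms are to base~$2$,
and inside $\CO$-expressions $\log x$ stands for $1+\log_2x$.

\subsection{Partitions and Coalgebras}
We identify partitions with equivalence relations and write $Q\le R$ if $Q$ is
finer than $R$. The map that sends an element to its block in $Q$ is
$\kappa_Q$. As usual~\cite[Section~4]{WDMS20}, we assume without loss of
generality that set functors $H$ preserve injective maps. For maps $p,p'$ with
the same domain, we then have
\begin{equation}\label{eq:mono}
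  \ker p\le\ker p'\quad\text{implies}\quad\ker Hp\le\ker Hp'.
\end{equation}
Indeed, write $p=i\cdot e$ with $e$ surjective and $i$ injective; then $Hi$ is
injective and $p'$ factors through $e$. The same holds for functors of several
arguments.

Let $\xi\colon X\to HX$ be a coalgebra with $n=|X|\ge1$ states. For a partition
$Q$ of $X$ we put
\[
  \beta_Q=H\kappa_Q\cdot\xi\qquad\text{and}\qquad Q^+=\ker\beta_Q .
\]
By~\eqref{eq:mono}, the operation $(-)^+$ is monotone. We call $Q$ \emph{stable}
if $Q\le Q^+$; the stable partitions are the kernels of coalgebra morphisms.
\emph{Behavioural equivalence} $\beq$ is the coarsest stable partition, so
$\beq^+=\beq$. It has $k$ blocks, and our task is to compute it. Passing from a
subfunctor of $H$ to $H$ changes neither $(-)^+$ nor $\beq$.

The coalgebra comes with a directed multigraph on $X$ that has $m$ edges, such
that $\xi(x)$ depends only on the successors of $x$:
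\begin{equation}\label{eq:edges}
  \text{if $p,p'\colon X\to Y$ agree on the successors of $x$, then }
  Hp(\xi(x))=Hp'(\xi(x)).
\end{equation}
This holds whenever $\xi(x)$ can be written using only the successors of $x$.

\begin{example}\label{ex:monoid}
Let $(M,+,0)$ be a commutative monoid and $A$ a set of labels. The functor
$M^{(A\times-)}$ sends $X$ to the set of finitely supported maps
$A\times X\to M$, and it acts on maps by adding up weights. A coalgebra is a
graph whose edges carry a label and a weight. Write $\op{sum}_a(x,Z)$ for the
total weight of the $a$-labelled edges from $x$ into $Z\subseteq X$. Then $x$ and
$x'$ lie in the same block of $Q^+$ iff $\op{sum}_a(x,C)=\op{sum}_a(x',C)$ for
all $a\in A$ and $C\in Q$. Thus $\beq$ is weighted bisimilarity. Final weights
of automata can be encoded as loops with a fresh label. Fuzzy graphs arise for
$M=([0,1],\max,0)$.
\end{example}

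\subsection{Two Counting Lemmas}
For a weight function $\omega$ and a set $B$, we write
$\omega(B)=\sum_{x\in B}\omega(x)$. The first lemma is a form of what Sanada et
al.~\cite{SKKMH24} call Hopcroft's inequality.

\begin{lemma}\label{lem:entropy}
Let $\omega$ assign positive weights to a finite set $Z$. Starting from $\{Z\}$,
repeatedly split a block $B$ into parts $B_1,\dots,B_r$, ending with at most $k$
blocks. Then
\[
  \sum_{\text{splits}}\ \sum_i\omega(B_i)\log\frac{\omega(B)}{\omega(B_i)}
  \ \le\ \omega(Z)\log k .
\]
In particular, the parts with $\omega(B_i)\le\omega(B)/2$ have total weight at
most $\omega(Z)\log k$.
\end{lemma}
\begin{proof}
The contribution of each element telescopes. So the sum equals
$\sum_D\omega(D)\log\frac{\omega(Z)}{\omega(D)}$, where $D$ ranges over the final
blocks. By concavity of the logarithm, this is at most $\omega(Z)\log k$.
\end{proof}

For integers $1\le t\le c$, we will use the estimate
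\begin{equation}\label{eq:paths}
  \sum_{j=0}^{\lceil\log c\rceil}\min(t,2^j)\ \le\ t\Big(\log\frac ct+4\Big).
\end{equation}
It holds because the terms with $2^j\le t$ add up to less than $2t$, and there
are at most $\log(c/t)+2$ other terms.

The second lemma rests on the sorting of multisets by Munro and
Spira~\cite{MS76}. The splay trees of~\cite{DHS03} and the majority candidates
of~\cite{VF10,WDMS20} serve the same purpose.

\begin{lemma}\label{lem:group}
Suppose that, in the situation of Lemma~\ref{lem:entropy}, each split of a block
$B$ (possibly into one part) involves grouping some elements of $B$ by keys from
a linearly ordered set, and that distinct keys belong to distinct parts. If $K$
keys are grouped in total, then this can be done with $\CO(K+|Z|\log k)$
comparisons and other steps.
\end{lemma}
\begin{proof}
Consider one split with $t$ keys, of which $t_i$ belong to $B_i$; we may take
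the parts to correspond to the keys, as merging parts only decreases the bound
below. Use bottom-up merge sort, fusing equal keys in every merge. When at most
$2^j$ runs are left, the $i$-th key occurs in at most $\min(t_i,2^j)$ of them.
By~\eqref{eq:paths}, the cost is $\CO(t)$ plus a constant times
\[
  \sum_it_i\log\frac t{t_i}\ \le\ \sum_it_i\log\frac{|B|}{|B_i|}
  \ \le\ \sum_i|B_i|\log\frac{|B|}{|B_i|},
\]
where the first step is Gibbs' inequality. Now apply Lemma~\ref{lem:entropy}
with unit weights.
\end{proof}

Strings over an alphabet $\{0,\dots,\CO(m+n)\}$ can be grouped without
comparisons, in time linear in their total length: distribute them into buckets
by their first letter, keep a list of the non-empty buckets, and recurse.

\section{The Refinement Loop}\label{sec:loop}

From now on, $\omega(x)$ is one plus the in-degree of $x$, so that
$\omega(X)=m+n$.

\begin{algorithm}\label{alg:loop}
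Put $Q=\{X\}$ and $P=Q^+$. While $P\neq Q$, do the following.
\begin{enumerate}
\item Choose $C\in Q$ and two distinct blocks of $P$ contained in $C$. Let the
  \emph{splitter} $S$ be one of these two with the smaller weight.
\item Replace $Q$ by $Q'=(Q\setminus\{C\})\cup\{S,\,C\setminus S\}$.
\item Replace $P$ by $(Q')^+$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:loop}
The algorithm maintains the invariant $\beq\le P=Q^+\le Q$, only ever refines
$P$, and terminates with $Q=\beq$. The splitters have total weight at most
$(m+n)\log k$.
\end{proposition}
\begin{proof}
Initially $\beq=\beq^+\le Q^+\le Q$. In an iteration we have
$\beq\le P\le Q'\le Q$, and hence $\beq=\beq^+\le(Q')^+\le Q^+=P\le Q'$. Every
iteration adds a block to $Q$, so the loop ends. Then $Q=Q^+$ is stable, whence
$Q\le\beq$. The last claim follows from Lemma~\ref{lem:entropy}, since
$\omega(S)\le\omega(C)/2$.
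\end{proof}

\begin{definition}
A \emph{bundle} is a non-empty set that consists of all edges from one state into
one block of $Q$. In an iteration, a state is \emph{touched} if it has an edge
into $S$. A touched state is \emph{shifted} if it has no edge into
$C\setminus S$, and \emph{divided} otherwise. A block of $P$ is touched if it
contains a touched state. We write $h(x)$ for the number of classes of $\beq$
that contain a successor of $x$, and put
\[
  m^*=\sum_{x\in X}h(x)\le\min(m,nk).
\]
\end{definition}

\begin{lemma}\label{lem:cases}
Let $B\in P$.
\begin{enumerate}
\item The untouched states of $B$ lie in one block of $(Q')^+$. The shifted
  states of $B$ also lie in one block of $(Q')^+$.
\item If some state of $B$ has no edge into $C$, then the untouched and the
  shifted states of $B$ all lie in the same block of $(Q')^+$.
\item During the whole run, it happens at most $m^*$ times that a state is
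  divided.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota_0,\iota_1\colon Q\to Q'$ send $C$ to $C\setminus S$ and to $S$,
respectively, and fix all other blocks. If $x$ has no edge into $S$, then
$\kappa_{Q'}$ and $\iota_0\cdot\kappa_Q$ agree on its successors, so
$\beta_{Q'}(x)=H\iota_0(\beta_Q(x))$ by~\eqref{eq:edges}. Likewise,
$\beta_{Q'}(x)=H\iota_1(\beta_Q(x))$ if $x$ has no edge into $C\setminus S$.
Since $\beta_Q$ is constant on $B$, this proves~(1). A state without edges into
$C$ satisfies both equations, which proves~(2). For~(3), note that the number of
bundles of $x$ grows by one whenever $x$ is divided, and that it ends at $h(x)$.
\end{proof}

So Step~(3) reduces to \emph{classifying} each touched block $B$. By this we
mean partitioning its touched states according to $(Q')^+$, and telling which
part, if any, belongs with the untouched states of $B$.

\begin{proposition}\label{prop:book}
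Apart from computing the initial $P$ and classifying touched blocks,
Algorithm~\ref{alg:loop} takes time $\CO(m+n)$ for initialization and
$\CO(\omega(S))$ per iteration. Within this time, it provides for each touched
block its shifted and its divided states, their old and new bundles, and one
untouched state if there is one.
\end{proposition}
\begin{proof}
Store each block of $P$ as a doubly linked list of states, with its size and
weight, and each block of $Q$ as a doubly linked list of blocks of $P$. Keep a
list of those blocks of $Q$ that contain at least two blocks of $P$, and an
array that assigns to each state the number of its block in $Q$. In Step~(2),
the block $S$ receives a new number. Store each bundle as a doubly linked list
of edges with its size. States point to their blocks and edges to their bundles.

In an iteration, scan the edges into $S$ and move each of them to a new bundle
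for its source state. This finds the touched states, which we list with their
blocks. A touched state is shifted iff its old bundle has become empty. An
untouched state of $B$ is found by skipping the touched ones in the list of $B$.
After classification, the touched states that do not belong with the untouched
ones move to new blocks, and $B$ is deleted if it has become empty. All this
takes constant time per state of $S$ and per edge into $S$.
\end{proof}

\section{Arbitrary Functors}\label{sec:sig}

In this section, $H$ is any set functor. As in~\cite{JW23}, the algorithm
receives the graph and has the following access to $\xi$.

\begin{definition}
A \emph{signature routine} takes a state $x$ and read access to an array
$p\colon X\to\N$, and returns a string $\op{sig}(x,p)$ such that
\[
  \op{sig}(x,p)=\op{sig}(x',p)\iff Hp(\xi(x))=Hp(\xi(x')).
\]
Letters are bits or, more generally, integers of size $\CO(m+n)$. We write
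$\tau\ge1$ for a bound on the time of one call, including output.
\end{definition}

Jacobs and Wi{\ss}mann compute a signature for every touched state and for one
untouched state of its block. By Lemma~\ref{lem:cases}, one shifted state can
also stand for all the others. This does not yet give a linear bound, because a
block without divided states may or may not have to be split.

\begin{example}
Take weights in $(\mathbb Z,+,0)$. Let $x$ have two edges into $S$, and let $x'$
have two edges into $C\setminus S$. If both pairs of edges have weights $1,1$,
then $x$ and $x'$ must be separated. If both have weights $1,-1$, then $x$ and
$x'$ stay together. The graph does not distinguish these situations.
\end{example}

We will see that the test in Lemma~\ref{lem:cases}(2) disposes of all but
$\CO(m)$ such blocks.

\begin{algorithm}\label{alg:sig}
Compute the initial $P$ with $n$ calls. Classify a touched block $B$ as follows,
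computing signatures with respect to $Q'$.
\begin{enumerate}
\item[(a)] If $B$ has a divided state, then group by their signatures all divided
  states of $B$, one shifted state and one untouched state (as far as these
  exist).
\item[(b)] If $B$ has no divided state, has an untouched state, and every state
  of $B$ has an edge into $C$, then compare the signatures of one shifted and
  one untouched state.
\item[(c)] Otherwise, leave $B$ unchanged.
\end{enumerate}
\end{algorithm}

This is correct by Lemma~\ref{lem:cases}: in case~(c), either all states of $B$
are shifted or part~(2) of the lemma applies.

\begin{lemma}\label{lem:counters}
The case distinctions in Algorithm~\ref{alg:sig} can be made in total time
$\CO((m+n)\log k)$.
\end{lemma}
\begin{proof}
For each pair $(B,C)\in P\times Q$ joined by an edge, keep a counter for the
number of states of $B$ with an edge into $C$. Every bundle from $B$ into $C$
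points to this counter. For a touched block $B$, we reach the counter through the
old bundle of any touched state, and compare it with $|B|$. This decides
between~(b) and~(c). We then create a counter for $(B,S)$, to which the new
bundles point, and subtract the number of shifted states from the old counter,
which now serves for $(B,C\setminus S)$. This takes constant time per touched
state, so Proposition~\ref{prop:loop} bounds the total.

It remains to update the counters when $B$ is split. Let $\bar\omega(x)$ be one
plus the out-degree of $x$, and store $\bar\omega(B)$ with each block. A part of
maximal weight $\bar\omega$ keeps the counters of $B$. For every other part
$B_i$, run through the outgoing edges of its states and transfer each of their
bundles from its old counter to a new one. The new counter is created when the
old one is first met for $B_i$, and is remembered in a time-stamped field of the
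old one. This takes time $\CO(\bar\omega(B_i))$. Since
$\bar\omega(B_i)\le\bar\omega(B)/2$, Lemma~\ref{lem:entropy}, applied to the
refinement of $P$, bounds the total by $\CO((m+n)\log k)$.
\end{proof}

\begin{lemma}\label{lem:potential}
Case~(b) occurs at most $3m^*$ times.
\end{lemma}
\begin{proof}
For $B\in P$, let $I(B)$ be the set of those blocks of $Q$ into which
\emph{every} state of $B$ has an edge. Consider the potential
\[
  \Psi=\sum_{B\in P}|I(B)|\ \ge\ 0 .
\]

First consider Step~(2), where $Q$ changes and $P$ does not. If $C\notin I(B)$,
then $I(B)$ is unchanged. Otherwise, $C$ is replaced in $I(B)$ by a subset of
$\{S,C\setminus S\}$. Thus $|I(B)|$ grows by at most one, and only if all states
of $B$ are divided. By Lemma~\ref{lem:cases}(3), these increases add up to at
most $m^*$. In case~(b), we have $C\in I(B)$, the untouched state has no edge
into $S$, and the shifted state has no edge into $C\setminus S$. So $|I(B)|$
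drops by one.

Next consider the initial value of $\Psi$ and Step~(3). Fix a linear order on $X$
along which $h$ is non-decreasing, and call the least state of a block $B$ its
\emph{leader} $\ell(B)$. Since $\beq\le Q$, we always have
$|I(B)|\le h(\ell(B))$. Suppose that $B$ is split into $B_1,\dots,B_r$ with
$r\ge2$ and $\ell(B)\in B_1$. Then $h(\ell(B_1))\le h(\ell(B_2))$, so $\Psi$
grows by at most
\[
  \sum_{i=1}^r h(\ell(B_i))\ \le\ 2\sum_{i=2}^r h(\ell(B_i)).
\]
The states $\ell(B_2),\dots,\ell(B_r)$ were not leaders before, and a leader
remains one forever. The initial value of $\Psi$ is at most the sum of $h$ over
the initial leaders. Hence this value and all increases in Step~(3) together
amount to at most $2m^*$.

The decreases of $\Psi$ therefore add up to at most $3m^*$.
\end{proof}

\begin{theorem}\label{thm:sig}
For every set functor, behavioural equivalence can be computed with at most
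$n+9\min(m,nk)$ calls to the signature routine, in total time
\[
  \CO\big((m+n)(\tau+\log k)\big).
\]
\end{theorem}
\begin{proof}
The initial partition takes $n$ calls. Case~(a) takes at most three calls per
divided state, hence at most $3m^*$ in all. Case~(b) takes at most $6m^*$ calls
by Lemma~\ref{lem:potential}. Signatures are grouped in time linear in their
length. The remaining time is bounded by Propositions~\ref{prop:loop}
and~\ref{prop:book} and Lemma~\ref{lem:counters}.
\end{proof}

\begin{example}
If signatures take time linear in the out-degree, then the run-time is
$\CO((m+n)(\Delta+\log k))$, compared with $\CO(\Delta m\log n)$ in~\cite{JW23}.
So for all such functors, zippable or not, the bound $\CO((m+n)\log n)$ holds on
systems with $\Delta=\CO(\log n)$. Theorem~\ref{thm:sig} also applies to the
monotone neighbourhood functor, which was left open in~\cite{WDMS20} and is
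covered in~\cite{JW23} with $\CO(m\log n)$ calls.
\end{example}

\section{Weights without Subtraction}\label{sec:monoid}

When a state is divided, we need the weights of both new bundles. In a group,
one of them is obtained from the other by subtraction. We now show that
subtraction is not needed.

\subsection{Monoid-Valued Functors}

\begin{assumption}\label{ass:monoid}
The elements of the commutative monoid $M$ fit into constantly many cells. They
can be added, and compared with respect to some linear order, in constant time.
The order need not be compatible with addition. Labels are integers of size
$\CO(m+n)$.
\end{assumption}

Put $d=\max(1,\max_xh(x))$, so that $d\le k$, and $d\le\Delta$ if there is an
edge. We first treat a single label, which we omit from the notation.

The interface in~\cite{DMSW19,WDMS21} keeps weights in balanced search trees and
spends logarithmic time for each visit of an edge. We use the fact, familiar from
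merging algorithms~\cite{BT79}, that $t$ leaves of a balanced tree with $c$
leaves have only $\CO(t\log(c/t))$ ancestors.

\begin{construction}\label{con:trees}
Every bundle has a \emph{sum tree}. A sum tree of \emph{capacity} $c$ is built
for a set of $c$ edges. It is a complete binary tree of height
$\lceil\log c\rceil$ whose leaves hold the weights of these edges, padded with
zeros, and whose inner nodes hold the sum of their children. Each edge points to
its leaf. Initially, we build one tree for the outgoing edges of each state.

If $x$ is shifted, then its new bundle takes over the tree of the old one. If $x$
is divided, then let $F$ be a smaller one of its two new bundles. Set the leaves
of the edges in $F$ to $0$, and recompute their ancestors level by level, each of
them once. The old tree, with unchanged capacity, now serves for the other
bundle. For $F$, build a new tree of capacity $|F|$.
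\end{construction}

\begin{lemma}\label{lem:trees}
Construction~\ref{con:trees} takes $\CO(m\log d)$ additions and other steps,
plus constant time per touched state.
\end{lemma}
\begin{proof}
The initial trees cost $\CO(m)$. Consider a division with $t=|F|$ in a tree of
capacity $c$; then $c\ge2t$. At most $\min(t,2^j)$ nodes of depth $j$ are
recomputed. By~\eqref{eq:paths}, the cost of the division, including the new
tree, is at most a constant times $t\log(c/t)$. We charge $\log(c/t)$ to each
edge of $F$.

Follow an edge $e$ that leaves a state $x$ of out-degree $\delta$. The capacity
of its tree starts at $\delta$. It changes only when $e$ is charged, namely from
$c$ to $t$ for a charge of $\log(c/t)$. It is never smaller than the bundle of
$e$. So $e$ is charged at most $\log(\delta/|F_e|)$ in total, where $F_e$ is its
final bundle. Since $x$ has $h(x)$ final bundles $F$, its edges are charged at
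most
\[
  \sum_F|F|\log\frac{\delta}{|F|}\ \le\ \delta\log h(x).
\]
Summing over $x$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:monoid}
Under Assumption~\ref{ass:monoid}, behavioural equivalence for $M^{(A\times-)}$
can be computed in time $\CO((m+n)\log k)$, using $\CO(m\log d+n\log k)$
additions and comparisons in $M$.
\end{theorem}
\begin{proof}
Suppose first that there is one label. The initial $P$ is obtained by grouping
the states by $\op{sum}(x,X)$. Whenever the weight of a bundle is computed, we
compare it with $0$ and store the result; this takes $\CO(m)$ comparisons in all.

All states $x$ of a touched block $B$ have the same value
$\gamma=\op{sum}(x,C)$, which we read off the old bundle of a touched state. Two
of them lie in the same block of $(Q')^+$ iff they have the same key
\[
  \big(\op{sum}(x,S),\ \op{sum}(x,C\setminus S)\big).
\]
Untouched states have the key $(0,\gamma)$, and shifted states have the key
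$(\gamma,0)$. If $B$ has no divided state, then the stored result of comparing
$\gamma$ with $0$ classifies $B$. Otherwise, the keys of the divided states are
found at the roots of their sum trees. We group them together with the keys of
one shifted and one untouched state, as far as these exist. In all, at most
$n+3m^*$ keys are grouped, which takes $\CO(m+n\log k)$ comparisons and other
steps by Lemma~\ref{lem:group}. Together with Lemma~\ref{lem:trees} and
Propositions~\ref{prop:loop} and~\ref{prop:book}, this gives both bounds.

For several labels, keep separate bundles and sum trees for each label. In an
iteration, distribute the edges into $S$ into buckets by label. For each
non-empty bucket in turn, refine the current $P$ by the above procedure, using
only the edges with that label $a$. The current $P$ is always finer than $Q^+$,
so $\op{sum}_a(-,C)$ is constant on its blocks, as required. After the last
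bucket, $P=(Q')^+$. The initial $P$ is likewise computed label by label: in each
block that has an outgoing $a$-edge, group by $\op{sum}_a(x,X)$ the states with
such an edge, together with one state without, if there is one. The number of
keys is still $\CO(m+n)$, Lemma~\ref{lem:group} applies to the whole sequence of
splits, and the charges in Lemma~\ref{lem:trees} add up over the labels.
\end{proof}

\subsection{Refinement Interfaces}
We recall the hypotheses of~\cite[Sections~5 and~6]{WDMS20}. A functor $H$ is
\emph{zippable} if the canonical map $H(Y+Z)\to H(Y+1)\times H(1+Z)$ is injective
for all sets $Y,Z$. For $S\subseteq C\subseteq X$, the map
$\chi_S^C\colon X\to3$ takes the values $2,1,0$ on $S$, $C\setminus S$ and
$X\setminus C$, respectively. A \emph{refinement interface} labels the edges and
provides values $w(C,x)$ with two linear-time operations. The operation
$\op{init}$ computes $w(X,x)$ from the image of $\xi(x)$ in $H1$ and the labels of
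the edges leaving $x$. The operation $\op{update}$ computes the triple
\[
  \big(w(S,x),\ H\chi_S^C(\xi(x)),\ w(C\setminus S,x)\big)
\]
from $w(C,x)$ and the bag of labels of the edges from $x$ into $S$. Elements of
$H1$ and $H3$ are linearly ordered and can be compared in constant time.

\begin{proposition}\label{prop:interface}
For a zippable functor with a refinement interface, behavioural equivalence can
be computed in time $\CO((m+n)\log k)$.
\end{proposition}
\begin{proof}
We follow~\cite{WDMS20} and do not assume~\eqref{eq:edges}. Apply zippability to
$Q'=(Q\setminus\{C\})+\{S,C\setminus S\}$. It says that $\beta_{Q'}(x)$
determines, and is determined by, $\beta_Q(x)$ and the key $H\chi_S^C(\xi(x))$.
If $x$ is untouched, then $\op{update}$ has the same arguments for $S$ as for
$\emptyset$, so the key of $x$ is $H\chi_\emptyset^C(\xi(x))$. This value depends
only on $\beta_Q(x)$. Hence the untouched states of a block stay together, and
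their key is obtained by calling $\op{update}$ with the empty bag on any touched
state of the block.

Store $w(C,x)$ with each bundle and call $\op{update}$ once per touched state.
Then group the keys of the touched states of each block, along with the key of
one untouched state if there is one. The calls take time $\CO(\omega(S))$ per
iteration and produce $\CO(\omega(S))$ keys. The claim follows from
Lemma~\ref{lem:group} and Propositions~\ref{prop:loop} and~\ref{prop:book}.
\end{proof}

\section{Modularity}\label{sec:modular}

We turn to composite functors, given by terms
\[
  T::=(-)\mid A\mid T\times T\mid T+T\mid G(T).
\]
Here, $A$ is a linearly ordered set whose elements can be compared in constant
time, and $G$ is a functor as in Theorem~\ref{thm:monoid} or in
Proposition~\ref{prop:interface}. We fix a term $T\neq(-)$. As
in~\cite[Section~8]{WDMS20}, we introduce intermediate states. We do not share
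them, and this leads to a better bound.

\begin{definition}
A \emph{sort} is an occurrence $\sigma=G_\sigma(\sigma_1,\dots,\sigma_r)$ of a
subterm of $T$ other than $(-)$; here $r\le2$. The sorts other than $T$ itself
are \emph{inner}. A $T$-coalgebra $\xi$ is \emph{presented} by the syntax trees
of the elements $\xi(x)$. That is, we are given disjoint finite sets $V_\sigma$
of \emph{nodes} with $V_T=X$, and maps
\[
  \xi_\sigma\colon V_\sigma\to G_\sigma(V_{\sigma_1},\dots,V_{\sigma_r}),
  \qquad\text{where }V_{(-)}=X,
\]
encoded by edges in such a way that every node of an inner sort has exactly one
incoming edge. We let $m$ be the total number of edges, while $n$ and $k$ still
count the states in $X$ and their classes.
\end{definition}

The set $V$ of all nodes has at most $m+n$ elements, and it carries a coalgebra
for the functor $Y\mapsto\coprod_\sigma G_\sigma(Y,\dots,Y)$. For $p\colon X\to Y$
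we define maps $\op{val}_p\colon V_\sigma\to\sigma(Y)$ inductively by
$\op{val}_p=G_\sigma(u_1,\dots,u_r)\cdot\xi_\sigma$, where $u_i=p$ if
$\sigma_i=(-)$, and $u_i=\op{val}_p$ otherwise. That the data present $\xi$ means
that $\op{val}_p=Tp\cdot\xi$ on $X$.

\begin{lemma}\label{lem:flatten}
Let $\beq$ be behavioural equivalence of $\xi$. Two nodes are behaviourally
equivalent in $V$ iff they have the same sort and the same value under
$\op{val}_{\kappa_\sim}$. On $X$, this relation is $\beq$.
\end{lemma}
\begin{proof}
Let $R_0$ be the relation in the statement. On $X$, it is $\beq^+=\beq$. So on
each $V_{\sigma_i}$, it is the kernel of the map $u_i$ for $p=\kappa_\sim$.
By~\eqref{eq:mono}, $R_0^+=R_0$.

Conversely, let $R$ be stable. Then $R$ separates the sorts. Let $p$ be the
quotient map of its restriction to $X$. By induction on $\sigma$, using
$R\le R^+$ and~\eqref{eq:mono}, we have $R\le\ker\op{val}_p$ on $V_\sigma$. For
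$\sigma=T$, this says that $\ker p$ is stable for $\xi$, so $\ker p\le\beq$.
Another induction with~\eqref{eq:mono} gives
$\ker\op{val}_p\le\ker\op{val}_{\kappa_\sim}$ on every sort. Hence $R\le R_0$.
\end{proof}

We run Algorithm~\ref{alg:loop} on $V$, starting with the partition $Q$ into
sorts. This satisfies the invariant of Proposition~\ref{prop:loop}. The initial
$P$ groups the nodes of sort $\sigma$ by their images in $G_\sigma(1,\dots,1)$.
Blocks of a sort $G(\sigma_1)$ are classified as in Section~\ref{sec:monoid},
with $V_{\sigma_1}$ as the set of edge targets. A node of a product or sum sort
has at most two edges, and its key records which of them enter $S$. Nodes of
constant sorts are never touched.

The keys of a sort, including the initial ones, are \emph{small} if they are
tuples of boundedly many integers of size $\CO(m+n)$. Small keys are grouped in
linear time. Products, sums, integer labels of size $\CO(m+n)$ and the interface
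for $\Potf$ from~\cite{WDMS20} have small keys. We call an inner sort
\emph{costly} if its keys are not small, or if it is the argument of a functor
that is handled by sum trees. Let $k_\sigma$ be the number of classes in
$V_\sigma$.

\begin{theorem}\label{thm:modular}
Behavioural equivalence of a presented $T$-coalgebra can be computed in time
\[
  \CO\Big((m+n)\log k+\sum_{\sigma\text{ costly}}|V_\sigma|\log k_\sigma\Big),
\]
where the constant depends only on $T$. This is always in $\CO((m+n)\log(m+n))$.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:flatten}. By Lemma~\ref{lem:entropy}, the
splitters contained in $X$ have total weight at most $(m+n)\log k$.

For an inner sort $\sigma$, let $L_\sigma$ be the total cardinality of the
splitters contained in $V_\sigma$. Let $E_\sigma$ be the number of edges from
$V_\sigma$ into the splitter, summed over all iterations. We claim that
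\begin{equation}\label{eq:inner}
  L_\sigma\le|V_\sigma|+E_\sigma .
\end{equation}
Consider the potential
\[
  \Phi_\sigma=\sum_{C\in Q,\ C\subseteq V_\sigma}
  \big(|C|-\max\{|B|: B\in P,\ B\subseteq C\}\big),
\]
which is non-negative and initially at most $|V_\sigma|$. All nodes in $V_\sigma$
have weight~$2$. So for a splitter $S\subseteq V_\sigma$, the set $C\setminus S$
contains a block of $P$ that is at least as large as $S$, and Step~(2) lowers
$\Phi_\sigma$ by exactly $|S|$. In Step~(3), the untouched nodes of every block
stay together, so $\Phi_\sigma$ rises by at most the number of touched nodes in
$V_\sigma$. This proves~\eqref{eq:inner}.

An inner argument $\sigma_i$ of $\sigma$ contributes at most $L_{\sigma_i}$ to
$E_\sigma$, since its nodes have in-degree one. An argument $(-)$ contributes at
most $(m+n)\log k$. Induction on $\sigma$ now gives
$L_\sigma=\CO((m+n)\log k)$. Hence all splitters together have weight
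$\CO((m+n)\log k)$. This bounds the bookkeeping of Proposition~\ref{prop:book},
the calls to interfaces, and the number of keys.

By Lemma~\ref{lem:group}, grouping takes additional time $\CO(n\log k)$ in the
sort $T$, and $\CO(|V_\sigma|\log k_\sigma)$ in an inner sort $\sigma$ whose keys
are not small. By Lemma~\ref{lem:trees}, the sum trees of a sort take time
$\CO(m\log k)$ if its argument is $(-)$, and $\CO(|V_\sigma|\log k_\sigma)$ if its
argument is an inner sort $\sigma$.
\end{proof}

\begin{example}
We take labels to be integers of size $\CO(m+n)$.
\begin{enumerate}
\item Terms built from $\Potf$, products, sums and labels have no costly sorts,
  so the run-time is $\CO((m+n)\log k)$. This includes the non-zippable functor
  $\Potf\Potf$, where $m$ can be exponential in $n$. It also includes labelled
  transition systems and deterministic automata over variable alphabets. For
  these two, the generic method thus attains the specialized bounds
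  (see~\cite{Val09}), which it misses in~\cite[Section~8]{WDMS20}.
\item Simple Segala systems are coalgebras for $\Potf(A\times\Dist(-))$, where the
  distribution functor $\Dist$ is a subfunctor of $\mathbb R^{(-)}$. Only the
  sort of distributions is costly. With $N$ distributions, the run-time is
  $\CO((m+n)\log k+N\log N)$.
\item Backward bisimilarity of an $M$-weighted tree automaton is behavioural
  equivalence for $M^{(\Sigma(-))}$, where $\Sigma$ is a
  signature~\cite{WDMS21}. Suppose that there are $N$ transitions, of rank at
  most $r\ge1$. Encoding $(x_1,\dots,x_j)$ as $\{(1,x_1),\dots,(j,x_j)\}$ makes
  this a subfunctor of $M^{(A\times\Potf(\N\times-))}$, with the symbols as
  labels and $m=\CO(Nr)$. The only costly sort is that of the tuples. It has $N$
  nodes and, by Lemma~\ref{lem:flatten}, at most $(k+1)^r$ classes. So the
  run-time is $\CO((Nr+n)\log k)$ for every commutative monoid $M$.
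\end{enumerate}
\end{example}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds come from the following fixpoint problem. Let
$U=\{1,\dots,N\}$, and let $f_i$, $i\in U$, be monotone maps from the subsets of
$U$ to $\{0,1\}$. The task is to find the least fixpoint $J^*$ of
\[
  \Gamma(J)=\{i\in U: f_i(J)=1\}.
\]
Fix $s<N$. For a repetition-free sequence $\pi=(\pi_1,\dots,\pi_r)$ in $U$ with
$r\le s$, we use the monotone maps defined by
\begin{equation}\label{eq:hidden}
  f_i^\pi(J)=1\iff |J|>s,\ \text{ or }\ i=\pi_j\text{ and }
  \{\pi_1,\dots,\pi_{j-1}\}\subseteq J\text{ for some }j .
\end{equation}
Then $J^*=\{\pi_1,\dots,\pi_r\}$. The clause $|J|>s$ ensures that evaluations at
large sets reveal nothing. Query lower bounds for fixpoints on the Boolean cube
have been studied for queries that return all of $\Gamma(J)$~\cite{BPR24}; we
need bounds for single coordinates.

\subsection{Signatures}

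\begin{lemma}\label{lem:query}
Let $N=9s$, and let $\pi$ be a uniformly random repetition-free sequence of
length $s$. A deterministic algorithm that makes at most $s^2-s$ queries
$(i,J)\mapsto f_i^\pi(J)$ finds $J^*$ with probability less than $1/2$.
\end{lemma}
\begin{proof}
If the output $J^\circ$ has $s$ elements, then append the queries $(i,J^\circ)$
for $i\in J^\circ$. There are now at most $s^2$ queries. Call a query $(i,J)$ a
\emph{hit of index $j$} if $|J|\le s$, the answer is $1$, $i=\pi_j$, and $j$
exceeds the indices of all earlier hits. If $J^\circ=J^*$, then there is a hit of
index $s$. In this case, the run has a \emph{pattern}, which consists of the
times $t_1<\dots<t_r\le s^2$ of the hits and their indices $j_1<\dots<j_r=s$.
Put $j_0=0$.

Fix a pattern. If a run has this pattern, then all answers before time $t_v$
agree with the answers for the truncated sequence
$(\pi_1,\dots,\pi_{j_{v-1}})$. So the query $(i,J)$ at time $t_v$ is the one made
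on that truncated sequence, and it depends only on $\pi_1,\dots,\pi_{j_{v-1}}$.
For it to be a hit of index $j_v$, we need $|J|\le s$, $\pi_{j_v}=i$, and
$\pi_j\in J$ for $j_{v-1}<j<j_v$. Given its predecessors, each $\pi_j$ is uniform
on at least $8s$ elements. Hence the pattern has probability at most
\[
  \prod_{v=1}^r\Big(\frac18\Big)^{j_v-j_{v-1}-1}\frac1{8s}=8^{-s}s^{-r}.
\]
There are at most $2^{s-1}\binom{s^2}{r}$ patterns with $r$ hits. So the
probability of success is at most
\[
  2^{s-1}8^{-s}\sum_r\binom{s^2}{r}s^{-r}
  =\frac12\,4^{-s}\Big(1+\frac1s\Big)^{s^2}
  \le\frac12\Big(\frac e4\Big)^s<\frac12 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lowsig}
There is a set functor with the following property. Let $\Delta\ge36$ be a
multiple of $18$ and $n$ a multiple of $\Delta$. Every randomized algorithm that
computes behavioural equivalence from the graph and a signature routine, with
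probability at least $2/3$, makes $\Omega(m)$ calls in the worst case on
coalgebras with $n$ states and $m=n\Delta$ edges. This holds for routines that
take time $\Theta(\Delta)$ per call, so the run-time is $\Omega(m\Delta)$.
\end{theorem}
\begin{proof}
For $t\colon U\times\{0,1\}\to Y$, put $J_t=\{u\in U: t(u,0)\neq t(u,1)\}$. Let
$H_NY$ consist of the tuples $(a,f,b,t)$, where $a\in\N$ is a tag, $f$ is a
monotone map as above, $b\in\{0,1\}$, and $t\colon U\times\{0,1\}\to Y$. We
identify $(a,f,0,t)$ with $(a,f,1,t)$ whenever $f(J_t)=0$. A map $p$ acts by
replacing $t$ with $p\cdot t$. This is well defined because
$J_{p\cdot t}\subseteq J_t$. Our functor is $\coprod_NH_N$.

Let $s=\Delta/18$ and $N=9s$. Put $X=U\times\{0,1\}$ and
$\xi(i,b)=(i,f_i^\pi,b,\mathrm{id}_X)$, with an edge between any two states,
including loops. Then
\[
  \op{sig}((i,b),p)=\big(i,\ b\cdot f_i^\pi(J_p)\big)
\]
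is a signature routine. It takes time $\Theta(\Delta)$, and each call amounts to
one query. A partition is stable iff each block lies within a pair
$\{(i,0),(i,1)\}$ and the set $J$ of those $i$ whose pair is separated satisfies
$\Gamma(J)\subseteq J$. So $\beq$ separates precisely the pairs with $i\in J^*$.

Take $g=n/\Delta$ disjoint copies of this system, with disjoint sets of tags and
independent random sequences $\pi$. Suppose that the algorithm makes at most $q$
calls. Some copy receives at most $q/g$ calls in expectation. By Markov's
inequality, with probability at least $2/3-1/6=1/2$ the algorithm is correct and
makes at most $6q/g$ calls on this copy. By averaging, we can fix the coins and
the other copies so that this remains true. Cutting off the run after $6q/g$
calls on the copy, we obtain $6q/g>s^2-s$ from Lemma~\ref{lem:query}. Since
$s\ge2$ and $m=324\,gs^2$, this gives $q=\Omega(m)$.
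\end{proof}

\subsection{Monoid Operations}
Here, an algorithm receives the graph and handles to the weights and to $0$. It
may add two handles, obtaining a new one, and it may compare two handles. All
other computation is free. Our argument is in the tradition of lower bounds in
the semigroup model~\cite{Fre81}. In addition, it has to show that the algorithm
is forced to form the sums in question, although it only outputs a partition.

\begin{construction}\label{con:monoid}
A \emph{tag} is a triple $\theta=(a,N,f)$, where $a\in\N$ and $f$ is a monotone
map as above, for $U=\{1,\dots,N\}$. Consider the elements $0$, $\top$ and
$(\theta,Z,c)$, where $Z\subseteq U$, $c\in\{*,0,1\}$ and
$(Z,c)\neq(\emptyset,*)$. Let $0$ be neutral, and put
\[
  (\theta,Z,c)+(\theta,Z',*)=(\theta,Z',*)+(\theta,Z,c)=(\theta,Z\cup Z',c)
  \qquad\text{if }Z\cap Z'=\emptyset .
\]
All other sums of non-zero elements are $\top$. This is a free commutative monoid
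with an ideal collapsed to $\top$. We obtain $M$ from it by identifying
$(\theta,Z,0)$ with $(\theta,Z,1)$ whenever $f(U\setminus Z)=0$. This is a
congruence because $f$ is monotone. We order $M$ with $0$ least and $\top$
greatest, and the other elements lexicographically by $(a,N,f,Z,c)$, using fixed
linear orders on the components and $*<0<1$. Identified elements are adjacent, so
this order is well defined.

Given $(f_i)_{i\in U}$, put $\theta_i=(i,N,f_i)$. We define a system with states
$z$, $y_u$ and $x_{i,b}$, for $u,i\in U$ and $b\in\{0,1\}$.
\begin{itemize}
\item The state $x_{i,b}$ has an edge of weight $(\theta_i,\emptyset,b)$ to $z$,
  and an edge of weight $(\theta_i,\{u\},*)$ to each $y_u$.
\item The state $z$ has edges of weight $\top$ to all $x_{i,0}$.
\item The state $y_u$ has edges of weight $\top$ to $x_{u,1}$ and to all
  $x_{i,0}$ with $i\neq u$.
\end{itemize}
\end{construction}

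\begin{lemma}\label{lem:reduction}
In this system, $J^*=\{u\in U: y_u\not\sim z\}$.
\end{lemma}
\begin{proof}
Let $J$ be the right-hand side. The total outgoing weights show that every class
of $\beq$ lies within a pair $\{x_{i,0},x_{i,1}\}$ or within
$\{z\}\cup\{y_u: u\in U\}$. The weight from $x_{i,b}$ into the class of $z$ is
$(\theta_i,U\setminus J,b)$. So if $f_i(J)=1$, then $x_{i,0}\not\sim x_{i,1}$.
In that case, $y_i$ has weight $\top$ and $z$ has weight $0$ into the class
$\{x_{i,1}\}$, so $i\in J$. Thus $\Gamma(J)\subseteq J$, which gives
$J^*\subseteq J$.

Conversely, consider the partition whose blocks are
$\{z\}\cup\{y_u: u\notin J^*\}$, the pairs $\{x_{i,0},x_{i,1}\}$ for
$i\notin J^*$, and singletons otherwise. It is stable because $f_i(J^*)=0$ for
$i\notin J^*$. Hence $J\subseteq J^*$.
\end{proof}

\begin{theorem}\label{thm:lowmonoid}
Let $s\ge2$ and $g\ge1$. Every deterministic algorithm for behavioural
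equivalence over the monoid $M$ of Construction~\ref{con:monoid} performs at
least $gs^2\log s=\Omega(m\log\Delta)$ additions on some system with
$n=g(15s+1)$ states, maximal out-degree $\Delta=5s+1$ and $m=\Theta(n\Delta)$
edges.
\end{theorem}
\begin{proof}
Let $g=1$ first. We use Construction~\ref{con:monoid} with $N=5s$ and the maps
$f_i^\pi$ from~\eqref{eq:hidden}. Disregard additions with an argument $0$. A
\emph{gate in row $i$ with set $Z$} is an addition performed by the algorithm
whose result has the form $(\theta_i,Z,c)$. The outcome of a comparison can
depend on $\pi$ only through a value $f_i^\pi(U\setminus Z)$, where $(i,Z)$
belongs to a gate with $|Z|\ge4s$. Indeed, distinct rows are ordered by $i$, and
$f_i^\pi(U\setminus Z)=1$ for all smaller $Z$.

An adversary maintains a sequence $\pi$, initially empty, and answers according
to its current value. A gate is \emph{live} if its set contains no member of
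$\pi$. A row is \emph{blocked} if it has a live gate with $|Z|\ge4s$. Let $R$ be
the set of rows that are neither blocked nor members of $\pi$. After each
addition, the adversary repeats the following step while $2s$ rows are blocked
and $|\pi|<s$: it appends to $\pi$ an element of $R$ that lies in the sets of as
many live gates as possible. An addition blocks at most one row, and appending
blocks none. So as long as $|\pi|<s$, at most $2s$ rows are blocked, and
$|R|\ge2s$.

Appending any $i\in R$ is consistent with all earlier answers. It changes only
$f_i^\pi$, and only at sets $U\setminus Z$ where $|Z|\ge4s$ and $Z$ contains no
member of the old $\pi$. As row $i$ is not blocked, no gate in that row has such
a set. Consequently, the algorithm cannot stop while $|\pi|<s$: its run would be
the same for $\pi$ and for an extension of $\pi$, although the correct outputs
differ by Lemma~\ref{lem:reduction}. So the adversary appends $s$ times.

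Consider one of these moments. In each of the $2s$ blocked rows, choose a live
gate with $|Z|\ge4s$. Its set omits at most $s$ elements of $U$, so
\[
  \alpha=|Z\cap R|\ \ge\ |R|-s\ \ge\ |R|/2\ \ge\ s .
\]
The computation of this gate is a binary tree with one leaf for each element of
$Z$, and possibly one further leaf. Its inner nodes are distinct live gates. The
depths of any $\alpha$ leaves of a binary tree add up to at least
$\alpha\log\alpha$. Hence there are at least $(|R|/2)\log s$ pairs of an element
$u\in R$ and a gate of this tree whose set contains $u$. Summing over the $2s$
rows and averaging over $R$, we find that some $u\in R$ lies in the sets of at
least $s\log s$ live gates. Thus each extension of $\pi$ makes at least $s\log s$
gates cease to be live. This happens to a gate only once, so there are at least
$s^2\log s$ gates.

For general $g$, take $g$ disjoint copies whose tags have distinct first
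components, and run the adversary separately on each. Non-zero sums that mix
copies equal $\top$, and $\beq$ restricts to behavioural equivalence on every
copy. So each copy requires $s^2\log s$ gates of its own.
\end{proof}

\begin{remark}\label{rem:distinct}
The term $n\log k$ in Theorem~\ref{thm:monoid} is needed as well. For $n$ loops
with weights in $(\N,\max,0)$, computing $\beq$ decides element distinctness,
which takes $\Omega(n\log n)$ comparisons; an addition is just another comparison
here. So both terms in the count of monoid operations are necessary. The run-time
$\CO((m+n)\log n)$ is therefore optimal for deterministic black-box algorithms
when $m=\CO(n)$, and also when $m\ge n^{1+\varepsilon}$ for a fixed
$\varepsilon>0$.
\end{remark}

\section{Conclusions and Further Work}

We have shown that the number of signatures needed to minimize a coalgebra for an
arbitrary set functor is $\Theta(m+n)$, and that the rest of the work takes time
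$\CO((m+n)\log k)$. For weighted automata and weighted tree automata, the whole
computation fits into the latter bound, whatever the commutative monoid.

Our lower bounds concern black-box access. They do not show that a particular
functor, such as the monotone neighbourhood functor, requires more than
quasilinear time, and they leave open whether bisimilarity of ordinary transition
systems can be computed in time $o(m\log n)$ on a RAM. We have proved
Theorem~\ref{thm:lowmonoid} only for deterministic algorithms. Finally, we do not
know whether the argument of a monoid-valued functor has to be counted as costly
in Theorem~\ref{thm:modular} when its keys are small.

\end{document}
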